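\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}
\title{The correlations of the Itzykson-Zuber integral\\ for compact supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Itzykson-Zuber (IZ) integral with an arbitrary polynomial insertion is evaluated exactly on every connected compact supergroup. This yields all the correlations for $U(m|n)$ in terms of a product of two determinants, a closed formula for those of $UOSp(m|2n)$, and the IZ integrals of the strange supergroups $Q(n)$ and $P(n)$.
\end{abstract}

\section{Introduction}

Models of several coupled random matrices lead, after diagonalization, to integrals over a compact group. The basic one is the IZ integral over $U(N)$ \cite{IZ}, a special case of a formula of Harish-Chandra \cite{HC}. Observables that mix different matrices also require its correlations, that is, the integrals of products of matrix elements with the IZ weight.

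For ordinary groups these are well understood. After the work of Morozov \cite{Mor} and Shatashvili \cite{Sha}, Eynard and Prats Ferrer \cite{EP} reduced the correlations of $U(N)$ to Gaussian integrals over triangular matrices and evaluated them. The orthogonal and symplectic groups were solved in Ref.~\cite{PEDZ}, and Bertola and Prats Ferrer \cite{BP} proved the Gaussian reduction for all compact semisimple groups. A recent description of the unitary case uses Dunkl kernels \cite{DM}.

Much less is known for supergroups. The integral without insertions was found for $U(m|n)$ by Guhr \cite{Guhr} and by Alfaro, Medina and Urrutia \cite{AMU}. Serganova and Zirnbauer \cite{Zir} conjectured an extension to the classical supergroups, which Guhr and Kohler \cite{GK} established for $UOSp(m|2n)$. Polynomial integrals have been studied at zero coupling \cite{AMU,AMU2,CZ}. We know of no formula for the general correlations at non-zero coupling, and of no IZ formula for $Q(n)$ or $P(n)$. The proofs of Refs.~\cite{EP,PEDZ,BP} do not carry over. They pass to eigenvalues in a Gaussian matrix model, which produces boundary terms for supermatrices \cite{Kie}. They also need a non-degenerate even invariant form, which $Q(n)$ and $P(n)$ lack.

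In this paper we solve the problem for all connected compact supergroups. It has been observed that the formula for $U(m|n)$ agrees with its stationary phase approximation \cite{Zir,Sza}. We show that the full stationary phase series terminates and is exact for any polynomial insertion. We then sum it by using coordinates on a Bruhat cell in which the measure is flat and the action is quadratic in the even variables.

Section 2 recalls the properties of compact supergroups that we need. Section 3 contains the main result, Eq.~(\ref{main}), and its proof. Section 4 turns it into closed formulas for $U(m|n)$ and $UOSp(m|2n)$, and section 5 deals with $Q(n)$ and $P(n)$.

\section{Basic properties of a compact supergroup}

This section fixes the notation. We refer to \cite{Ber,AH} for Berezin integration and to \cite{SSV} for compact forms. Supermatrices have entries in a Grassmann algebra with the usual parities, so that the supertrace is cyclic, also for products of rectangular blocks.

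Let $G$ be a complex algebraic group of supermatrices whose ordinary part $G_0$ is connected and reductive. Let $\g=\g_0+\g_1$ be its Lie superalgebra and $K$ a maximal compact subgroup of $G_0$. No invariant bilinear form is assumed. Given a basis $e'_j$ of $\g_1$, each element of $G$ is uniquely written as $U=k\exp(\sum\theta_je'_j)$, with $k\in G_0$ and odd $\theta_j$.

The compact supergroup is obtained by restricting $k$ to $K$. Its smooth functions are polynomials in $\theta$ with coefficients in $C^\infty(K)$. From $GL(m|n)$ one gets $U(m|n)$, with $U^\dagger=U^{-1}$, and from the identity component of $OSp(m|2n)$ one gets $UOSp(m|2n)$. The class also includes $Q(n)$, $P(n)$ and the exceptional supergroups.

The left invariant measure is the restriction of a holomorphic volume element of $G$. We normalize it by
\be
[dU]=dk\,d\theta\,\mu(\theta),\qquad \mu(0)=1,\qquad \int_K dk=1 .
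\label{haar}
\ee
Overall signs that depend only on the order of the odd differentials will be absorbed in $[dU]$. Since $\g_0$ is the complexification of the Lie algebra of $K$, a holomorphic vector field $\partial$ on an open subset of $G$ also acts on smooth functions. If it preserves the volume element, Stokes' theorem gives
\be
\int[dU]\,\partial f=0
\label{stokes}
\ee
for every smooth $f$ with compact support in that subset.

Let $T$ be the complexification of a maximal torus $T_K$ of $K$, with Lie algebra $\ft$ and Weyl group $W$. We represent the elements of $W$ in $K$. Choose $\gamma\in\ft$ on which the non-zero weights of $\g$ take non-zero integer values. The sign of these values splits the algebra as
\be
\g=\n_-+(\ft+\h_1)+\n_+ ,
\ee
where $\h_1$ is the odd part of weight zero. We take a basis $e_\alpha$ of $\n_+$ made of $d_0$ even and $d_1$ odd weight vectors, and use $\alpha$ both for the label and for the weight. The basis $e'_j$ will consist of weight vectors of $\h_1$, of the odd part of $\n_-$, and of the odd $e_\alpha$.

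The groups $N_\pm=\exp\n_\pm$ are parametrized by exponential coordinates. We assign the positive degree $|\alpha(\gamma)|$ to a coordinate of weight $\alpha$. The following fact will be used several times.

\smallskip
\noindent{\it Suppose that some polynomials on $N_\pm$ have definite non-zero weights, and that their linear parts form a system of coordinates. Then they are global coordinates, the inverse transformation is polynomial, and the jacobian is constant.}
\smallskip

\noindent Indeed, each of them equals its linear part plus a polynomial in coordinates of smaller degree. The transformation is therefore block triangular with constant diagonal blocks, and it is inverted by induction on the degree. The same triangularity shows that the translations of $N_\pm$ preserve the flat measures $dU_\pm$.

The products
\be
U=t\,e^{\tau}\,U_+U_-,\qquad t\in T,\quad \tau\in\h_1,\quad U_\pm\in N_\pm ,
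\label{cell}
\ee
parametrize an open subset of $G$, the big cell. On $G_0$ this is the Bruhat decomposition. Moreover, the parametrization commutes with the transitive action given by left multiplication by the elements $te^\tau U_+$ and right multiplication by $N_-$. Its differential is bijective at the identity, hence everywhere.

This action preserves $dt\,d\tau\,dU_+dU_-$, where $dt$ is the invariant measure of the torus, because $[\h_1,\h_1]\subset\ft$ and $te^\tau$ normalizes $N_+$. It also preserves $[dU]$, since the adjoint action of $N_-$ is unitriangular. Therefore
\be
[dU]=\mbox{const}\times dt\,d\tau\,dU_+\,dU_- .
\label{flat}
\ee

Let $x\in\ft$, and let $y$ be a linear form on $\ft$, extended by zero on $\h_1$ and $\n_\pm$. We write $x_w=w^{-1}xw$ and
\be
\Delta_0(x)=\prod_{\alpha\ {\rm even}}\alpha(x),\quad
\Delta_1(x)=\prod_{\alpha\ {\rm odd}}\alpha(x),\quad
\tilde\Delta=\frac{\Delta_0}{\Delta_1},\quad
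D_0(y)=\prod_{\alpha\ {\rm even}}y(\alpha^\vee),
\ee
where $\alpha^\vee$ is the coroot. In this notation the formula of Harish-Chandra \cite{HC} for the ordinary group is
\be
\int_K dk\,e^{\beta y(k^{-1}xk)}
=c\sum_{w\in W}\frac{e^{\beta y(x_w)}}{\beta^{d_0}\Delta_0(x_w)D_0(y)},
\qquad c=\prod_{\alpha\ {\rm even}}\rho(\alpha^\vee),
\label{HC}
\ee
with $\rho$ the half sum of the positive roots of $G_0$. For $K=U(n)$ one has $c=c_n\equiv\prod_{j<n}j!$.

Finally we define Gaussian averages. Let $p_\alpha,q_\alpha$ be variables with the parity of $e_\alpha$. We split $p\cdot q=\sum p_\alpha q_\alpha$ into the contributions $p_0\cdot q_0$ and $p_1\cdot q_1$ of the even and the odd ones. For a polynomial $f$ we set
\be
\langle f\rangle_0=\exp\Big(\hbar\sum_{\alpha\ {\rm even}}
\frac{\partial^2}{\partial p_\alpha\partial q_\alpha}\Big)f\,\Big|_{p_0=q_0=0},
\qquad \hbar\equiv-\frac1\beta .
\ee
This is Wick's rule for the weight $e^{\beta p_0\cdot q_0}$. By induction on the degree, it is the only linear functional, up to a factor, that satisfies
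\be
\Big\langle\frac{\partial f}{\partial p_\alpha}+\beta q_\alpha f\Big\rangle_0=
\Big\langle\frac{\partial f}{\partial q_\alpha}+\beta p_\alpha f\Big\rangle_0=0 .
\label{wick}
\ee
We denote by $\langle f\rangle$ the average which also includes the Berezin integral over $p_1,q_1$ with the weight $e^{\beta p_1\cdot q_1}$, normalized by $\langle1\rangle=1$. It vanishes on monomials whose degrees in $p$ and $q$ differ.

\section{Integration over a compact supergroup}

The object to be calculated is
\be
I[F]=\int[dU]\,F(U)\,e^{\beta S(U)},\qquad S(U)=y(U^{-1}xU),
\label{def}
\ee
where $F$ is any polynomial in the entries of $U$ and $U^{-1}$. By linearity, its coefficients may lie in a Grassmann algebra. We assume that $\beta\neq0$, that $D_0(y)\neq0$, and that no non-zero weight of $\g$ vanishes on $x$. The integral is entire in $\beta,x,y$, so the other values follow by taking limits.

We first state the result and comment on it. For each $w\in W$, define functions $p_\alpha$ of $U_+$ by
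\be
U_+^{-1}x_wU_+=x_w+p,\qquad p=\sum p_\alpha e_\alpha ,
\label{p}
\ee
and functions $q_\alpha$ of $U_-$ by
\be
y(U_-^{-1}pU_-)=p\cdot q\qquad\mbox{for all }p\in\n_+ .
\label{q}
\ee
Let $\nu$ denote the odd exponential coordinates of $U_-$. We shall see that $U_+$ is a polynomial in $p$, and that $U_-$, hence also $q_1$, is a polynomial in $(q_0,\nu)$.

\smallskip
\noindent{\it For every connected compact supergroup and every polynomial $F$,}
\be
\boxed{
\begin{aligned}
I[F]={}&c\sum_{w\in W}\frac{e^{\beta y(x_w)}}{\beta^{d_0}\,\tilde\Delta(x_w)\,D_0(y)}\\
&\times\Big\langle\int_{T_K}dt\int d\tau\,d\nu\,dp_1\;
e^{\beta p_1\cdot q_1}\,F(w\,t\,e^\tau U_+U_-)\Big\rangle_0 .
\end{aligned}}
\label{main}
\ee
Here $\int dt=1$. The right hand side involves only finitely many algebraic operations. The integral over $t$ selects a constant term, the odd integrals select a coefficient, and the bracket is a finite Wick sum.

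The formula simplifies when the odd parts of $\n_+$ and $\n_-$ have the same dimension and the determinant $D_1(y)=\det y([e_\alpha,e'_j])$ of their pairing is not zero. For generic $y$ this holds for the unitary, orthosymplectic, exceptional and queer supergroups. One can then replace $\nu$ by $q_1$, at fixed $q_0$ and with constant jacobian, to get
\be
I[F]=c\,\beta^{d_1-d_0}\,\frac{D_1(y)}{D_0(y)}\sum_{w\in W}
\frac{e^{\beta y(x_w)}}{\tilde\Delta(x_w)}
\Big\langle\int_{T_K}dt\int d\tau\,F(w\,t\,e^\tau U_+U_-)\Big\rangle .
\label{main2}
\ee
For $F=1$ and $\h_1=0$ the bracket is one, which gives the formulas of Refs.~\cite{Guhr,AMU,GK}. For $\g_1=0$ and $F$ an invariant function of the pair $(x,UyU^{-1})$, with $y$ identified with an element of $\ft$, one recovers the theorem of Ref.~\cite{BP}.

We turn to the proof of Eq.~(\ref{main}). The first step is to write the action and the measure on the translated cell $U=wte^\tau U_+U_-$. The functions $p_\alpha$ and $q_\alpha$ have definite weights, because $x_w$ and $y$ are invariant under $T$. The linear part of $p_\alpha$ is $\alpha(x_w)$ times the exponential coordinate along $e_\alpha$. For even $\alpha$, the linear part of $q_\alpha$ is $y(\alpha^\vee)$ times the coordinate along $e_{-\alpha}$, where $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. By section 2, $p$ and $(q_0,\nu)$ are then global polynomial coordinates on $N_+$ and $N_-$, with constant jacobians.

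The element $te^\tau$ commutes with $x_w$, and $U_-^{-1}x_wU_--x_w$ lies in $\n_-$, where $y$ vanishes. Hence we have, exactly,
\be
S=y\big(U_-^{-1}(x_w+p)U_-\big)=y(x_w)+p_0\cdot q_0+p_1\cdot q_1 .
\label{morse}
\ee
Left invariance and Eq.~(\ref{flat}), applied to $G_0$ and to $G$, give
\be
dk=C\,dt\,dp_0\,dq_0,\qquad
[dU]=C\,\Delta_1(x_w)\,dt\,dp_0\,dq_0\;d\tau\,d\nu\,dp_1 ,
\label{measure}
\ee
with a constant $C$ whose value will not be needed. The ratio $\Delta_1(x_w)$ of the two constants is found at the point $U=w$. There $[dU]=dk\,d\theta$, and the $\theta_j$ agree to first order with $\tau$, $\nu$ and the odd $p_\alpha/\alpha(x_w)$.

The inversion of Eqs.~(\ref{p}) and (\ref{q}) only involves divisions by $\alpha(x_w)$ and $y(\alpha^\vee)$. Both sides of Eq.~(\ref{main}) are thus holomorphic in the allowed $\beta,x,y$. We may therefore suppose that $ix$ lies in the Lie algebra of $T_K$, that $y$ is real on such elements $x$, and that the numbers $y(x_w)$ are all different. Then $S$ is real on $K$.

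The second step is to show that
\be
I[F]=\sum_{w\in W}R_w(\beta)\,e^{\beta y(x_w)},
\label{finite}
\ee
where the $R_w$ are polynomials in $\beta$ and $\beta^{-1}$. Since $S(U)-S(k)$ is nilpotent, the integration over $\theta$ in Eq.~(\ref{def}) leaves $\int dk\,{\cal P}(k,\beta)e^{\beta S(k)}$, with ${\cal P}$ a polynomial. As $S(kt)=S(k)$, we can average ${\cal P}$ over $T_K$ on the right, so that it becomes a regular function on $G_0/T$.

Consider the linear form $y_k(Z)=y(k^{-1}Zk)$ on $\g_0$. Since $y$ is regular and semisimple, the map $k\mapsto y_k$ identifies $G_0/T$ with a closed subvariety of $\g_0^*$. Thus ${\cal P}$ can be written as a polynomial in $y_k$ and $\beta$, and
\be
I[F]={\cal P}\Big(\frac1\beta\frac{\partial}{\partial Z},\beta\Big)
\int_Kdk\,e^{\beta y_k(Z)}\,\Big|_{Z=x}.
\ee
Here we may keep $iZ$ in the Lie algebra of $K$. Near the regular point $x$, such a $Z$ is conjugate under $K$ to an element $\lambda(Z)\in\ft$ that depends smoothly on $Z$, with $\lambda(x)=x$. The last integral is given by Eq.~(\ref{HC}) with $\lambda(Z)$ in place of $x$. Differentiating it proves Eq.~(\ref{finite}).

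The third step identifies $R_w$ with a local expression. The critical points of $S$ on $K$ are those for which $k^{-1}xk$ stabilizes $y$, that is, lies in $\ft$. They form the tori $wT_K$. By Eq.~(\ref{morse}), the Hessian is non-degenerate in the $2d_0$ transverse directions. Choose a smooth function $\chi_w(k)$ that is supported in the translated cell, equals one near $wT_K$ and vanishes near the other tori.

Let $f$ be a polynomial in $\beta$ and in the coordinates of the cell, with negative powers of $t$ allowed, and consider
\be
\int[dU]\,\chi_w\,f\,e^{\beta p_0\cdot q_0}.
\label{local}
\ee
The function $p_0\cdot q_0$ differs from $S(k)-y(x_w)$ by a nilpotent term. After the integration over $\theta$, Eq.~(\ref{local}) is therefore an ordinary oscillatory integral for $\beta\to+i\infty$, with an amplitude polynomial in $\beta$. By the stationary phase theorem \cite{Hor}, it has an asymptotic expansion $L_w(f)$ in decreasing integer powers of $\beta$. An amplitude that vanishes near the critical set contributes $O(|\beta|^{-\infty})$.

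It follows that $I[F]$ has the asymptotic expansion $\sum_we^{\beta y(x_w)}L_w(e^{\beta p_1\cdot q_1}F)$. A non-trivial combination of oscillating exponentials with different frequencies does not tend to zero. Comparing with Eq.~(\ref{finite}), order by order, we obtain
\be
R_w=L_w\big(e^{\beta p_1\cdot q_1}F\big).
\label{RL}
\ee

It remains to calculate $L_w$. By Eq.~(\ref{measure}), the derivatives with respect to the coordinates $p,q_0,\nu,\tau$ preserve $[dU]$, and so do the invariant derivatives in $t$. We apply Eq.~(\ref{stokes}) to the integrand of Eq.~(\ref{local}). The terms in which $\chi_w$ is differentiated vanish near the critical set, so they do not contribute to the expansion.

The odd derivatives then show that $L_w(f)$ depends only on the coefficient in $f$ of the product $\delta$ of all the odd coordinates. We order this product so that $\int d\tau\,d\nu\,dp_1\,\delta=1$. The derivatives in $t$ show that only the constant term in $t$ matters. The derivatives in $p_0$ and $q_0$ give the relations (\ref{wick}). Consequently
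\be
L_w(f)=L_w(\delta)\,\Big\langle\int_{T_K}dt\int d\tau\,d\nu\,dp_1\,f\Big\rangle_0 .
\label{Lf}
\ee

The factor $\delta$ sets all the odd variables to zero. By Eq.~(\ref{measure}), the integral (\ref{local}) with $f=\delta$ equals
$$
\Delta_1(x_w)\int_Kdk\,\chi_w\,e^{\beta(S(k)-y(x_w))}.
$$
Now apply Eq.~(\ref{RL}) to the ordinary group $K$ with $F=1$. It says that the expansion of this integral over $K$ is the coefficient of $e^{\beta y(x_w)}$ in Eq.~(\ref{HC}). Therefore
\be
L_w(\delta)=\frac{c\,\Delta_1(x_w)}{\beta^{d_0}\Delta_0(x_w)D_0(y)} .
\label{Ld}
\ee
Eqs.~(\ref{finite}), (\ref{RL}), (\ref{Lf}) and (\ref{Ld}) prove Eq.~(\ref{main}).

\section{Integration over $U(m|n)$ and $UOSp(m|2n)$}

For these supergroups the Wick sum can be done in closed form. We begin with $U(m|n)$, taking $S=\Str(XUYU^\dagger)$ with
$$
X=\diag(x_1,\dots,x_m,\bar x_1,\dots,\bar x_n),\qquad
Y=\diag(y_1,\dots,y_m,\bar y_1,\dots,\bar y_n).
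$$
We use the generating functions of Ref.~\cite{EP}, with supertraces in place of traces. For two supermatrices $A,B$ and parameters $u_a,v_a$, $a=1,\dots,R$, write $A_a=(u_a-A)^{-1}$ and $B_a=(v_a-B)^{-1}$. Let ${\cal F}(A,B)$ be the $R!\times R!$ matrix, labelled by permutations, with entries
\be
{\cal F}_{\pi\sigma}=\prod_{(a_1\dots a_l)}
\Big[\delta_{l1}+\hbar^l\Str\big(A_{a_1}B_{\sigma(a_1)}\cdots A_{a_l}B_{\sigma(a_l)}\big)\Big].
\label{F}
\ee
The product runs over the cycles of $\pi^{-1}\sigma$, and $\hbar=-1/\beta$. On a space with a single even or a single odd dimension, ${\cal F}$ reduces respectively to
\begin{align}
M^+_{\pi\sigma}(x,y)&=\prod_{a=1}^R\Big[\delta_{\pi(a)\sigma(a)}+\frac{\hbar}{(u_a-x)(v_{\sigma(a)}-y)}\Big],\\
M^-_{\pi\sigma}(x,y)&=\sgn(\pi\sigma)\prod_{a=1}^R\Big[\delta_{\pi(a)\sigma(a)}-\frac{\hbar}{(u_a-x)(v_{\sigma(a)}-y)}\Big].
\end{align}
The first of these is the matrix found in Ref.~\cite{EP}. Our result is the following.

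\smallskip
\noindent{\it The matrices $M^\pm(x,y)$ commute with each other for all signs and all $x,y$, and}
\be
I\big[{\cal F}(X,UYU^\dagger)\big]={\cal N}\,
\det_{i,j\le m}\big[e^{\beta x_iy_j}M^+(x_i,y_j)\big]\,
\det_{i,j\le n}\big[e^{-\beta\bar x_i\bar y_j}M^-(\bar x_i,\bar y_j)\big].
\label{unitary}
\ee
The determinants are taken in the indices $i,j$, so their values are $R!\times R!$ matrices. The prefactor is
\be
{\cal N}=\frac{c_m\,c_n\,\beta^{mn}}{\beta^{m(m-1)/2}(-\beta)^{n(n-1)/2}}\;
\frac{\prod_{i,j}(x_i-\bar x_j)(y_i-\bar y_j)}{\Delta(x)\Delta(y)\Delta(\bar x)\Delta(\bar y)},
\ee
with $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The case $R=0$ is the main formula of Ref.~\cite{AMU}, with the same normalization. The case $n=0$ is that of Ref.~\cite{EP}.

Eq.~(\ref{unitary}) contains every correlation. Indeed, the residue of ${\cal F}_{\pi1}$ at $u_a=X_{i_ai_a}$, $v_a=Y_{j_aj_a}$, for all $a$, is
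\be
\hbar^R\prod_{(a_1\dots a_l)}(-1)^{\epsilon(i_{a_1})}\,
U_{i_{a_1}j_{a_1}}U^\dagger_{j_{a_1}i_{a_2}}\cdots
U_{i_{a_l}j_{a_l}}U^\dagger_{j_{a_l}i_{a_1}},
\label{residue}
\ee
where $\epsilon(i)$ is the parity of the index. Up to constant factors, these are all the monomials invariant under $T_K$ on both sides. The other monomials integrate to zero. All the poles are simple, even when indices are repeated, so the residues require no differentiation.

To prove Eq.~(\ref{unitary}), we take for $\n_\pm$ the strictly triangular supermatrices. Then $U_-YU_-^{-1}=Y+q$, where $q$ is lower triangular and $p\cdot q=\Str(pq)$. The function ${\cal F}$ is invariant under simultaneous conjugation of its arguments. Conjugating by $wtU_+$, the bracket in Eq.~(\ref{main2}) becomes $\langle{\cal F}(X_w+p,Y+q)\rangle$. Its coefficient is ${\cal N}\sgn(w)e^{\beta\Str X_wY}$.

As in Ref.~\cite{EP}, we calculate this average by recursion on the size. To control the signs we introduce auxiliary column supervectors $\phi_a,\psi_a$ and row supervectors $\bar\phi_a,\bar\psi_a$. Let $E$ be the Wick functional whose only non-zero contractions are $E(\phi_a\bar\phi_a)=A_a$ and $E(\psi_a\bar\psi_a)=B_a$. We define an operator on polynomials in $R^2$ commuting variables $J_{ab}$ by
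\be
({\cal Z}f)(J)=E\Big[\exp\Big(\sum_{a,b}J_{ab}\,\bar\psi_b\phi_a\Big)\,
f\big(J_{ab}+\hbar\,\bar\phi_a\psi_b\big)\Big].
\label{Z}
\ee
Each $\bar\phi_a$ must be contracted with a $\phi_a$, and each $\psi_b$ with a $\bar\psi_b$. Hence ${\cal Z}$ preserves the degree in each row and in each column of $J$.

Take $f=J_\sigma\equiv\prod_aJ_{a\sigma(a)}$, and select the term $\hbar\bar\phi_a\psi_{\sigma(a)}$ for $a$ in some subset. The exponential must supply one factor $J_{a\pi(a)}\bar\psi_{\pi(a)}\phi_a$ for each such $a$, where $\pi$ is a permutation that agrees with $\sigma$ outside the subset. The contractions close into the supertraces of Eq.~(\ref{F}), and the indices outside the subset account for the terms $\delta_{l1}$. Thus
\be
{\cal Z}J_\sigma=\sum_\pi J_\pi\,{\cal F}_{\pi\sigma}(A,B).
\label{ZF}
\ee

Now split the superspace in two parts, and let
$$
A=\begin{pmatrix}A'&p\\0&A''\end{pmatrix},\qquad
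B=\begin{pmatrix}B'&0\\q&B''\end{pmatrix}.
$$
The functional $E$ equals that of the block diagonal matrices with the insertion of $\exp\sum_a(\bar\phi'_ap\,\phi''_a+\bar\psi''_aq\,\psi'_a)$. This holds because the open chains of insertions rebuild the resolvents, while the closed chains vanish by triangularity. At each order in $J$ only finitely many terms contribute.

We average over the blocks $p,q$ with the weight $e^{\beta\Str pq}$. Completing the square gives
\be
\big\langle e^{\Str(pC)+\Str(C'q)}\big\rangle=e^{\hbar\Str(C'C)} .
\label{square}
\ee
With $C=\sum\phi''_a\bar\phi'_a$ and $C'=\sum\psi'_b\bar\psi''_b$, the insertion becomes
$$
\exp\Big(\hbar\sum_{a,b}(\bar\phi'_a\psi'_b)(\bar\psi''_b\phi''_a)\Big).
$$
This is exactly the extra factor that appears when two operators (\ref{Z}) are composed. Hence $\langle{\cal Z}\rangle={\cal Z}'{\cal Z}''$, and Eq.~(\ref{ZF}) gives
\be
\langle{\cal F}(A,B)\rangle={\cal F}(A',B')\,{\cal F}(A'',B'').
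\label{split}
\ee
By iteration, $\langle{\cal F}(X_w+p,Y+q)\rangle$ is the ordered product of one matrix $M^\pm$ for each diagonal position.

To see that the order is immaterial, apply this result to $U(2|0)$, $U(1|1)$ and $U(0|2)$, with the two possible orderings of the basis. The integral does not depend on the ordering, and the coefficient of $e^{\beta\Str XY}$ in Eq.~(\ref{finite}) is unique. Its scalar prefactor is fixed by the case $F=1$. So any two matrices $M^\pm$ commute. The sum over $W$ now produces the two determinants of Eq.~(\ref{unitary}).

The first new case is $R=1$, which extends Morozov's formula \cite{Mor,Eyn}:
\begin{multline}
I\Big[1+\hbar\Str\frac1{u-X}\,U\frac1{v-Y}\,U^\dagger\Big]
={\cal N}\det\Big[e^{\beta x_iy_j}\Big(1+\frac{\hbar}{(u-x_i)(v-y_j)}\Big)\Big]\\
\times\det\Big[e^{-\beta\bar x_i\bar y_j}\Big(1-\frac{\hbar}{(u-\bar x_i)(v-\bar y_j)}\Big)\Big].
\end{multline}
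For $U(1|1)$ its residues give
$$
I[U_{ii}U^\dagger_{ii}]=\big[\beta(x-\bar x)(y-\bar y)+(-1)^{\epsilon(i)}\big]\,e^{\beta(xy-\bar x\bar y)} .
$$
At $\beta=0$ these are the values $\pm1$ found in Ref.~\cite{AMU}.

We next consider $UOSp(m|2n)$, with $S=\frac12\Str(XUYU^{-1})$. The invariant form $(\ ,\ )$ is symmetric on supervectors with the usual parities, and the elements of the algebra are antisymmetric with respect to it. We decompose the superspace as $L+V_0+L^*$. Here $L$ and $L^*$ are dual isotropic subspaces of dimension $(r|n)$, with $r=[m/2]$, and $V_0$ has dimension $m-2r$. The Cartan elements $X,Y$ vanish on $V_0$. On $L$ they have the eigenvalues $x_k,y_k$, $k=1,\dots,r+n$, and we put $s_k=+$ for $k\le r$ and $s_k=-$ otherwise.

As for the ordinary groups \cite{PEDZ}, the number of labels has to be doubled. Let $a=1,\dots,2R$ and $a'=a+R$ modulo $2R$, and impose $u_{a'}=-u_a$, $v_{a'}=-v_a$. Set $\varepsilon_a=1$ for $a\le R$ and $\varepsilon_a=-1$ otherwise. We introduce supervectors $\Phi_a,\Psi_a$, write $\Phi^a=\varepsilon_a\Phi_{a'}$ and $\Psi^a=\varepsilon_a\Psi_{a'}$, and take as the only contractions
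\be
E\big[\Phi_a(\Phi^b,\cdot\,)\big]=\delta_{ab}A_a,\qquad
E\big[\Psi_a(\Psi^b,\cdot\,)\big]=\delta_{ab}B_a .
\ee
These are consistent because the transpose of $A_a$ is $-A_{a'}$, and likewise for $B$.

For arrays with two labels we put $J\cdot J'=\sum J_{ab}J'_{ab}$ and $J^*_{ab}=-\varepsilon_a\varepsilon_bJ_{a'b'}$. The star is an involution that preserves this product. Define
\be
\Gamma(A,B;J)=E\exp\Big[\sum_{a,b}J_{ab}(\Psi^b,\Phi_a)+\frac{J\cdot J^*}{2\hbar}\Big],
\label{Gamma}
\ee
and let $\vec\Gamma(A,B)$ be the column of the coefficients of the monomials $J_\pi$, for the $(2R)!$ permutations $\pi$. Each entry is a polynomial in supertraces of alternating products of resolvents. We denote by $\Gamma^0$ and $\vec\Gamma^0$ the same objects for the space $V_0$ with $A=B=0$. With the matrices $M^\pm$ taken for $2R$ labels, the result is
\begin{multline}
I\big[\vec\Gamma(X,UYU^{-1})\big]=c\,\beta^{d_1-d_0}\frac{D_1(y)}{D_0(y)}
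\sum_{w\in W}\frac1{\tilde\Delta(x_w)}\\
\times\prod_{k=1}^{r+n}\Big[e^{s_k\beta(x_w)_ky_k}M^{s_k}\big((x_w)_k,y_k\big)\Big]\,\vec\Gamma^0 .
\label{osp}
\end{multline}

This determines all the correlations of even degree. To see it, label an eigenbasis by $\pm k$ and $0$, and take residues in $u_a,v_a$ for $a\le R$. Up to signs, each pair $\Phi_a,\Phi_{a'}$ is replaced by two basis vectors with opposite labels, and each pair $\Psi_a,\Psi_{a'}$ by the images under $U$ of two such vectors. The terms containing $J\cdot J^*$ lack some pole and drop out. We thus obtain every monomial of degree $2R$ whose row labels and whose column labels come in opposite pairs. The others integrate to zero by the invariance under $T_K$.

To prove Eq.~(\ref{osp}), we need $\langle\Gamma(X_w+p,Y+q;J)\rangle$ for the weight $e^{\frac\beta2\Str pq}$. We take $\n_+$ to consist of the strictly upper triangular part of $gl(L)$, together with the blocks $V_0\to L$, $L^*\to V_0$ and $L^*\to L$. Let $p'$ be the part of $p$ in these three blocks, and $q'$ the opposite part of $q$. As before, they can be removed from the resolvents by inserting
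$$
\exp\tfrac12\Str(p'C_\Phi+C_\Psi q'),\qquad
C_\Phi=\sum_a\Phi_a(\Phi^a,\cdot\,),\quad C_\Psi=\sum_b\Psi_b(\Psi^b,\cdot\,).
$$
Both $C_\Phi$ and $C_\Psi$ belong to the algebra. Completing the square, the average over $p',q'$ is $\exp\frac\hbar2\Str(C_\Psi^+C_\Phi)$, where $C_\Psi^+$ is the part of $C_\Psi$ in the three blocks.

Let $\phi_a$ be the component of $\Phi_a$ in $L$, let $\bar\phi_a$ be the restriction of $(\Phi^a,\cdot\,)$ to $L$, and define $\psi_a,\bar\psi_a$ in the same way. For block diagonal matrices they have the contractions used in Eq.~(\ref{Z}), and no contractions with the components in $V_0$. Put $\kappa_{ab}=\bar\phi_a\psi_b$ and $\lambda_{ab}=(\Psi^b,\Phi_a|_{V_0})$. The definitions give
$$
(\Psi^b,\Phi_a|_{L^*})=\kappa^*_{ab},\qquad(\Phi^a,\Psi_b|_{V_0})=\lambda^*_{ab}.
$$
Thus $(\Psi^b,\Phi_a)=\bar\psi_b\phi_a+\lambda_{ab}+\kappa^*_{ab}$, and the three blocks contribute $\kappa\cdot\lambda$, $\kappa^*\cdot\lambda^*$ and $\kappa\cdot\kappa^*$ to $\Str(C_\Psi^+C_\Phi)$. The total exponent in Eq.~(\ref{Gamma}) becomes
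\be
\sum_{a,b}J_{ab}\bar\psi_b\phi_a+(J+\hbar\kappa)\cdot\lambda
+\frac{(J+\hbar\kappa)\cdot(J+\hbar\kappa)^*}{2\hbar}.
\ee
Comparing with Eq.~(\ref{Z}), the average of $\Gamma$ over $p',q'$ is ${\cal Z}\Gamma^0$, with ${\cal Z}$ formed from the restrictions of the two matrices to $L$. By Eq.~(\ref{ZF}), the average of $\vec\Gamma$ is ${\cal F}\,\vec\Gamma^0$. The remaining variables are triangular supermatrices on $L$, with the same weight as in the unitary case. Eq.~(\ref{split}) then turns ${\cal F}$ into the product of the matrices $M^{s_k}$, and Eq.~(\ref{main2}) gives Eq.~(\ref{osp}).

\section{Integration over the strange supergroups $Q(n)$ and $P(n)$}

In both cases $K=U(n)$ and $D_0(y)=\Delta(y)$. The integral with purely even sources turns out to vanish, so one of the two sources must be given $n$ odd parameters.

We realize $Q(n)$ as the group of invertible $n\times n$ matrices whose entries are Grassmann numbers of no definite parity. We take $X=\diag(x_i+\xi_i)$ with odd $\xi_i$, let $y(Z)$ be the even part of $\sum y_iZ_{ii}$, and put $S_Q=y(U^{-1}XU)$.

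The algebra of $P(n)$ consists of the supermatrices
$$
Z=\begin{pmatrix}A&B\\C&-A^T\end{pmatrix},\qquad B^T=B,\quad C^T=-C .
$$
We let $x$ be the element with $A=\diag(x_i)$ and $B=C=0$. We take $y(Z)=\sum y_iA_{ii}$ and $\eta(Z)=\sum\eta_iB_{ii}$ with odd $\eta_i$, and put $S_P=(y+\eta)(U^{-1}xU)$.

In terms of the function $\Omega(x)=\prod_{i\le j}(x_i+x_j)/\Delta(x)$, we find
\begin{align}
\int_{Q(n)}[dU]\,e^{\beta S_Q}&=c_n\,\beta^n\,\xi_1\cdots\xi_n\;\Omega(y)\,\det(e^{\beta x_iy_j}),
\label{queer}\\
\int_{P(n)}[dU]\,e^{\beta S_P}&=c_n\,\beta^n\,\eta_1\cdots\eta_n\;\Omega(x)\,\det(e^{\beta x_iy_j}).
\label{peri}
\end{align}
The two supergroups thus have the same IZ integral, with the roles of the two sources exchanged.

For $Q(n)$ we take for $\n_\pm$ the strictly triangular matrices. Each weight $x_i-x_j$ occurs once with each parity, so that $d_0=d_1$ and $\tilde\Delta=1$. The odd entries in the positions $ij$ and $ji$ are paired by $y$ with the coefficient $y_i+y_j$. Hence $D_1(y)=\prod_{i<j}(y_i+y_j)$. We apply Eq.~(\ref{main2}) to the polynomial $F=\exp\beta y(U^{-1}\xi U)$, where $\xi=\diag(\xi_i)$.

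The space $\h_1$ is formed by the odd diagonal matrices, and $e^{-\tau}\xi_we^\tau=\xi_w+z$, with $z=2\xi_w\tau$ even and diagonal. The function $F$ depends on $\tau$ only through $z$. The integral over $\tau$ therefore produces the product of all the $\xi_i$, and we may replace $\xi_w+z$ by $z$. The exponent of $F$ is then $\beta$ times
\be
y(U_-^{-1}U_+^{-1}zU_+U_-)=y(z)+\sum_\alpha\frac{\alpha(z)}{\alpha(x_w)}\,p_\alpha q_\alpha+\dots,
\ee
where the omitted terms are linear in $q$ and at least quadratic in $p$. They only generate monomials of higher degree in $p$ than in $q$, whose average is zero.

The average of the bilinear terms gives a factor $1+\alpha(z)/\alpha(x_w)$ for each odd $\alpha$, and its inverse for each even $\alpha$. These factors cancel. We are left with
$$
\int d\tau\,e^{\beta y(z)}=\sgn(w)\,(2\beta)^n\,y_1\cdots y_n\;\xi_1\cdots\xi_n ,
$$
and the sum over $w$ gives Eq.~(\ref{queer}).

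For $P(n)$ we choose $\gamma_1>\dots>\gamma_n>0$. Then $\n_+$ is formed by $B$ and the strictly upper part of $A$, while $\n_-$ is formed by $C$ and the strictly lower part of $A$. We have $\h_1=0$, $d_1-d_0=n$ and $\tilde\Delta=1/\Omega$. The odd dimensions of $\n_\pm$ differ, so we use the general formula (\ref{main}), with $F=\exp\beta\eta(U^{-1}xU)$. Since $\eta$ vanishes on $\ft+\n_-$, this equals $\exp\beta\eta(U_-^{-1}pU_-)$ on each cell.

The function $q_\alpha$ paired with $B_{ij}$ has the linear part $(y_i-y_j)C_{ji}$, where $C$ is the odd block of $\log U_-$. Thus the $q_\alpha$ paired with the diagonal entries $B_{ii}$ have no linear part, and the remaining $q_\alpha$ are coordinates on $N_-$. Put $\zeta_\alpha=q_\alpha$ for the latter, and $\zeta_\alpha=-\eta_i$ when $p_\alpha=B_{ii}$. Then
\be
p_1\cdot q_1+\eta(U_-^{-1}pU_-)=p_1\cdot\zeta_1+\dots,
\ee
where the omitted terms are linear in $p$ and at least quadratic in $\zeta$.

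An integration by parts in $p_\alpha$ trades a factor $\zeta_\alpha$ for a derivative with respect to $p_\alpha$. For even $\alpha$ this is Eq.~(\ref{wick}). Monomials of higher degree in $\zeta$ than in $p$ therefore give zero, and the omitted terms drop out. Changing variables from $\nu$ to the odd coordinates among the $q_\alpha$, we find
$$
\int d\nu\,dp_1\,e^{\beta p_1\cdot\zeta_1}=\beta^{d_1}\Delta(y)\,\eta_1\cdots\eta_n .
$$
Since $\Omega(x_w)=\sgn(w)\Omega(x)$, Eq.~(\ref{main}) becomes Eq.~(\ref{peri}).

We close with the lowest moments of the two actions. The expansion of $c_n\det(e^{\beta x_iy_j})$ begins with $\beta^{n(n-1)/2}\Delta(x)\Delta(y)$. Hence the integrals of $S_Q^k$ and $S_P^k$ vanish for $k<N\equiv n(n+1)/2$, and
\begin{align}
\int_{Q(n)}[dU]\,S_Q^{\,N}&=N!\;\xi_1\cdots\xi_n\;\Delta(x)\prod_{i\le j}(y_i+y_j),\\
\int_{P(n)}[dU]\,S_P^{\,N}&=N!\;\eta_1\cdots\eta_n\;\Delta(y)\prod_{i\le j}(x_i+x_j).
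\end{align}

\end{document}
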